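\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\Ot}{\widetilde{O}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\title{Planar Emulators and Distance-Approximating Minors\\ of Nearly Optimal Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A planar $(1+\eps)$-emulator of an edge-weighted planar graph with $k$ terminals is a planar graph that contains the terminals and reproduces their distances up to a factor of $1+\eps$. We show that every planar graph has such an emulator with $O(k\,\eps^{-3/2}\log^{O(1)}(2/\eps))$ vertices, which is moreover a minor of the input. The previous bound was $k\cdot(\eps^{-1}\log k)^{O(1)}$, with an unspecified exponent. We also show that $\Omega(k/\eps^{3/2})$ vertices can be necessary, whether or not the emulator is a minor; the previous lower bound was $\Omega(k/\eps)$. This determines the dependence on $\eps$ up to a polylogarithmic factor. The upper bound extends the crossing count behind recent Euclidean noncrossing Steiner spanners to all planar metrics.
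\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

Vertex sparsification replaces a large network by a small one that looks the same from a few designated vertices. Let $G$ be an edge-weighted graph with a set $T$ of $k$ \emph{terminals}. An edge-weighted graph $H$ with $T\subseteq V(H)$ is a \emph{$(1+\eps)$-emulator} of $G$ if
\[
d_G(s,t)\le d_H(s,t)\le(1+\eps)\,d_G(s,t)\qquad\text{for all }s,t\in T.
\]
A clique on $T$ always qualifies, so the notion becomes interesting when $H$ has to retain the structure of $G$. For planar $G$ there are two standard requirements. The weaker one is that $H$ be planar, so that planar graph algorithms can be run on it~\cite{CKT22}. The stronger one is that $H$ be a minor of $G$ with freely chosen edge lengths, called a \emph{distance-approximating minor}~\cite{KNZ14,CGH16}.

Under either requirement, the size needed is now known to be nearly linear in $k$. Its dependence on $\eps$ has remained open.

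\begin{problem}\label{prob:main}
Determine the least number $e(k,\eps)$ such that every planar graph with $k$ terminals has a planar $(1+\eps)$-emulator with at most $e(k,\eps)$ vertices, and the corresponding number for minors.
\end{problem}

\paragraph{Previous work.}
Krauthgamer, Nguyen, and Zondiner~\cite{KNZ14} showed that a minor with $O(k^4)$ vertices preserves the distances exactly. Their work also gives the lower bound $\Omega(k/\eps)$ for approximating minors; see~\cite[Table~1]{CKT22}. Cheung, Goranci, and Henzinger~\cite{CGH16} constructed minors of size $\Ot(k^2/\eps^2)$, where $\Ot$ hides pol!ylogarithmic factors. Chang, Krauthgamer, and Tan~\cite{CKT22} obtained planar emulators of size $\Ot(k/\eps^{O(1)})$, and Chang and Conroy~\cite{CC25} obtained minors of size $\Ot_\eps(k)$. These constructions aim at the dependence on $k$, and leave the exponent of $\eps$ undetermined.

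A related geometric question was recently answered by Bhore, Kisfaludi-Bak, Milenkovi\'c, T\'oth, W\k{e}grzycki, and Wong~\cite{BKMTWW26}. They connect any $k$ points in the Euclidean plane by a noncrossing straight-line Steiner $(1+\eps)$-spanner of size $O(k/\eps^{3/2})$, and prove that the exponent is optimal. Neither bound applies to Problem~\ref{prob:main}. Their construction relies on Euclidean angles and areas. Their hard instance has about $\eps^{-1/2}$ points on the boundary of a square, and once edge lengths may be chosen freely, it has an exact planar emulator with only $O(1/\eps)$ vertices~\cite{CO20}.

\subsection{Contributions and technical highlights}

We show that the Euclidean exponent $3/2$ is nevertheless the answer to Problem~\ref{prob:main}.

\paragraph{Upper bound.}
Our main result holds for arbitrary positive edge lengths.

\begin{theorem}\label{thm:upper}
Let $0<\eps<1$. Every planar graph with $k$ terminals has a $(1+\eps)$-emulator with $O(k\,\eps^{-3/2}\log^{O(1)}(2/\eps))$ vertices that is obtained from a subgraph by suppressing vertices of degree two. In particular, it is planar and a minor of the input.
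\end{theorem}

We start from the key idea of~\cite{BKMTWW26}. Paths of nearly the same direction can share edges, so $O(k/\sqrt\eps)$ segments suffice. If the segments are confined to the tiles of suitable decompositions, each of them is charged only $O(1/\eps)$ crossings. We obtain the same two factors in a planar graph by means of three substitutes for Euclidean geometry.

\begin{itemize}
\item \emph{Directions.} As seen from two vertices $p,p'$, the direction of a vertex $s$ is the number $d(s,p')-d(s,p)$. By grouping sources according to direction, we serve all pairs between two boundary paths of a disk with $\Ot(1/\eps)$ shortest paths (Lemma~\ref{lem:boundary}). The same budget connects $1/\sqrt\eps$ \emph{arbitrary} vertices to a boundary path (Lemma~\ref{lem:interior}). The square root has a topological origin: each pair of sources obstructs the grouping only a logarithmic number of times.
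\item \emph{Tiles.} We cut the graph along shortest paths into $\Ot(k\sqrt\eps)$ cells with $O(1/\sqrt\eps)$ terminals each. A cell is visited by $\Ot(1/\eps)$ of our paths, so it contains $\Ot(1/\eps^2)$ crossings.
\item \emph{Fatness.} A short path may cross many thin cells and collect an error in each. We let it skip cells through a hierarchy of larger faces. This works near a logarithmic fraction of the vertices, so we sparsify only there, and repeat. Since we always pass to a subgraph, later rounds create no new crossings.
\end{itemize}

\paragraph{Lower bound.}
The second result matches Theorem~\ref{thm:upper} up to the polylogarithmic factor, even for emulators with an arbitrary embedding and arbitrary edge lengths.

\begin{theorem}\label{thm:lower}
There is a constant $C$ such that for all $0<\eps<1$ and $k\ge C/\sqrt\eps$, some planar graph with $k$ terminals has no planar $(1+\eps)$-emulator with fewer than $k/(C\eps^{3/2})$ vertices.
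\end{theorem}

Some restriction on $k$ is needed because of the $O(k^4)$ bound. As in~\cite{BKMTWW26}, we force two families of $\Theta(1/\eps)$ paths to cross, and show that the crossings cannot be concentrated at few vertices. There, the paths are held apart by their lengths in the plane. Here they are held apart by $O(1/\sqrt\eps)$ additional terminals that act as obstacles.

\paragraph{Organization.}
After related work (Section~\ref{sec:related}) and preliminaries (Section~\ref{sec:pre}), Section~\ref{sec:bundles} constructs sparse bundles of shortest paths. Section~\ref{sec:upper} uses them to prove Theorem~\ref{thm:upper}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower} and can be read independently of Sections~\ref{sec:bundles} and~\ref{sec:upper}.

\subsection{Further related previous work}\label{sec:related}

\paragraph{Terminals on few faces.}
If the terminals lie on one face, there are exact planar emulators of size $O(k^2)$~\cite{CO20,GHP20}. Li, Tan, and Zhang~\cite{LTZ25} extended this to $O(f^2k^2)$ for $f$ faces. Our lower bound uses an observation from their work: an inequality among four distances can forbid two shortest paths to meet in any emulator.

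\paragraph{Separators and size reduction.}
Portals on a hierarchy of shortest-path separators go back to Thorup~\cite{Tho04}, and such hierarchies also underlie the minors of~\cite{CC25}. The repeated shrinking of the pieces of an $r$-division, which we use at the very end, follows~\cite{CKT22}. Our random partition is that of Miller, Peng, and Xu~\cite{MPX13}. The trade-off in Lemma~\ref{lem:boundary}, where shorter target intervals allow larger groups of sources, is analogous to butterfly algorithms~\cite{CDY09}. The Monge structure of distances along a face was used for nonplanar emulators in~\cite{CGMW18}.

\paragraph{Monotone paths in arrangements.}
The arrangement in Section~\ref{sec:lower} is related by duality to long monotone paths. Its multiscale form was suggested by the constructions of Matou\v{s}ek~\cite{Mat91} and Balogh et al.~\cite{BRSSS04}, although we do not use their results.

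\section{Preliminaries}\label{sec:pre}

\paragraph{Shortest paths.}
Graphs are undirected. We write $|P|$ for the length of a path, $P[x,y]$ for a subpath, and $B(v,r)$ for a closed ball. In each graph we break ties by an infinitesimal perturbation and denote the resulting unique shortest path by $\gamma(x,y)$. Two such paths are disjoint or meet in a common subpath. We often use the following form of the Jordan curve theorem: \emph{two curves in a closed disk that join alternating pairs of boundary points must meet.}

\paragraph{Preservers.}
A \emph{$(1+\eps)$-preserver} is a $(1+\eps)$-emulator that is a subgraph. A \emph{branch vertex} has degree at least three. The \emph{cycle rank} $\beta(H)$ is the number of edges outside a spanning forest of $H$. To \emph{reduce} a graph, we exhaustively delete nonterminals of degree at most one, suppress nonterminals of degree two (adding the two lengths), and delete loops and all but a shortest one among parallel edges. Terminal distances do not change.

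If $H$ has $b$ branch vertices, its reduction has at most $k+b$ vertices. By counting degrees, it also has at most $2k+2\beta(H)$ vertices. If $H$ is planar, the reduction is a simple planar graph, so undoing the suppressions gives a subgraph of $H$ with the same terminal distances and cycle rank at most $3(k+b)$.

Suppose that any two of $m$ paths are disjoint or meet in a common subpath. Every branch vertex of their union is an end of such a subpath, so there are $O(m^2)$ branch vertices. In particular, the terminal shortest paths form an exact preserver with $O(k^4)$ branch vertices~\cite{KNZ14}.

\paragraph{Two tools.}
We use $r$-divisions and exponential shifts.

\begin{theorem}[\cite{Fre87,KMS13}]\label{thm:rdiv}
For every $r\ge1$, the edges of a simple planar graph with $N$ vertices can be partitioned into pieces of $O(r)$ edges each, such that the vertices shared by several pieces, counted once per piece, number $O(N/\sqrt r)$.
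\end{theorem}

\begin{lemma}[\cite{MPX13}]\label{lem:mpx}
Let $d_1,\dots,d_m$ be real numbers, and let $\delta_1,\dots,\delta_m$ be independent exponential variables with mean $a$. With probability at least $1/e$, the smallest of the values $d_i-\delta_i$ is more than $a$ below all the others.
\end{lemma}

\section{Sparse bundles of shortest paths}\label{sec:bundles}

In this section, $\Gamma$ is a connected graph drawn without crossings in a closed disk. The \emph{portals} $p_0,\dots,p_n$ are vertices that appear in this order on the boundary circle, possibly with repetitions. We want to connect a set $S$ of \emph{sources} to all portals using few shortest paths. We first assume that the sources are on the boundary too.

\begin{lemma}\label{lem:boundary}
Suppose that $S$ lies on the arc of the circle complementary to the arc $p_0\dots p_n$, and that $|d(s,p_j)-d(s,p_{j-1})|\le u$ for all $s\in S$ and all $j$, where $u>0$. Then there are $|S|+O(n\log(2n))$ paths $\gamma(s,p_j)$ whose union $U$ satisfies
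\[
d_U(s,p_j)\le d(s,p_j)+u\lceil\log_2(n+1)\rceil\qquad\text{for all }s\in S\text{ and all }j.
\]
\end{lemma}

\begin{proof}
Take $\gamma(s,p_0)$ for every source $s$. For $j\ge1$, let $2^\nu$ be the largest power of two dividing $j$, and let $i=j-2^\nu$. The direction $\varphi(s)=d(s,p_j)-d(s,p_i)$ lies in $[-2^\nu u,2^\nu u]$. Group the sources by $\lfloor\varphi(s)/u\rfloor$. From each of the at most $2^{\nu+1}+1$ groups, choose the source $r$ that comes last when we go around the circle from $p_0$ via $p_n$, and take $\gamma(r,p_j)$. Each value of $\nu$ contributes $O(n)$ paths in total.

Let $s$ be in the group of $r$. The points $p_i,p_j,s,r$ appear in this cyclic order, so a shortest $s$--$p_i$ path of $U$ meets $\gamma(r,p_j)$, say at $z$. Hence
\begin{align*}
d_U(s,p_j)&\le \bigl(d_U(s,p_i)-d(z,p_i)\bigr)+\bigl(d(r,p_j)-d(r,z)\bigr)\\
&\le d_U(s,p_i)+\varphi(r)\ \le\ d_U(s,p_i)+\varphi(s)+u.
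\end{align*}
So the additive error at $p_j$ exceeds that at $p_i$ by at most $u$. Since $i$ has one nonzero binary digit fewer than $j$, the lemma follows by induction.
\end{proof}

\paragraph{Fans.}
Now let the sources be arbitrary vertices. Replace every source and every portal by a new leaf, attached by an edge of length zero, and enlarge the disk so that only the portals are on the circle.

For an index interval $J=[i,j]$, let $A_J$ be the arc of the circle from $p_i$ to $p_j$. If a tree $Y\subseteq\Gamma$ contains $p_i$ and $p_j$, let $F_J(Y)$ be the open region bounded by $A_J$ and the $p_i$--$p_j$ path of $Y$. The \emph{fan} of a source $r$ over $J$ is $F_J(\gamma(r,p_i)\cup\gamma(r,p_j))$; it is empty if $i=j$. The shortest paths from $r$ form a plane tree. Therefore the fans of $r$ grow with $J$, and they are disjoint for disjoint intervals.

A source is \emph{hidden} for $J$ if it lies in the fan over $J$ of some source, possibly itself. Let $U_J$ be the union of the paths $\gamma(r,p_j)$ with $r\in S$ and $j\in J$. The next lemma says that several fans cannot jointly enclose a source that none of them contains.

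\begin{lemma}\label{lem:fan}
A source $s$ that is not hidden for $J$ lies on the unbounded face of $U_J\cup A_J$.
\end{lemma}

\begin{proof}
Suppose that a cycle $W$ of $U_J\cup A_J$ encloses $s$. We add edge sets modulo two. Since $s$ is a leaf, it lies on no cycle, and the parity of the winding number around $s$ is additive.

Cut $W$ into subpaths, each lying in $A_J$ or in one of the paths $\gamma(r,p_j)$. A subpath of $\gamma(r,p_j)$ with ends $z,z'$ equals $\gamma(z,p_j)+\gamma(z',p_j)$. Collect the terms at each cutting point. Outside $A_J$, this writes $W$ as a sum of terms $\gamma(z,p_i)+\gamma(z,p_j)$, where $i,j\in J$, $i<j$, and $z$ is a common vertex of two paths
\[
P=\gamma(r,p_i)\qquad\text{and}\qquad Q=\gamma(r',p_j).
\]
Such a term is the $p_i$--$p_j$ path of the tree $P\cup Q$. As $A_J$ contains no cycle, $W$ is the sum of the boundaries of the corresponding regions $F_{[i,j]}(P\cup Q)$. So one of these regions, say $F$, contains $s$. Fix its $P,Q,z$, and put
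\[
P'=\gamma(r',p_i)\qquad\text{and}\qquad Q'=\gamma(r,p_j).
\]

If a vertex of $P\cap Q$ lies on $Q'$ or on $P'$, then $F$ is the fan of $r$ or of $r'$ over $[i,j]$, and $s$ is hidden. So $P\cap Q$ avoids $P'\cup Q'$. Moreover, $P'\cap Q'=\emptyset$. Otherwise, exchanging tails at $z$ and at a common vertex of $P'$ and $Q'$ would give
\[
|P|+|Q|\ge|P'|+|Q'|\ge|P|+|Q|.
\]
Then $P[r,z]\cup Q[z,p_j]$ would be a shortest path, which forces $z\in Q'$.

Consider the two triangles
\[
Y=Q'\cup P[r,z]\cup Q[z,p_j]\qquad\text{and}\qquad Y'=P'\cup Q[r',z]\cup P[z,p_i].
\]
The sum of the three sides of $Y$ is the sum of the boundaries of $F$ and of the fan of $r$ over $[i,j]$. Only the first of these regions contains $s$, so $Y$ contains a cycle $B$ that encloses $s$. Likewise, $Y'$ contains a cycle $B'$ that encloses $s$.

The path $Q'$ meets $P$ only before $z$, and meets $Q$ only after $z$, so it avoids $Y'$. Similarly $P'$ avoids $Y$. Thus $Y\cap Y'\subseteq P\cap Q$. The set $Y'\setminus(P\cap Q)$ is connected, avoids $B$, and contains the point $p_i$ of the circle, so it lies outside $B$. Hence $B'$ does not enter the interior of $B$. By symmetry, $B$ does not enter the interior of $B'$. Both interiors contain $s$, so $B=B'\subseteq P\cap Q$. This is impossible, because $P\cap Q$ is a path.
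\end{proof}

\begin{lemma}\label{lem:interior}
Let $n\ge2$, and suppose that $d(p_{j-1},p_j)\le u$ for all $j$, where $u>0$. For any set $S$ of $t$ vertices, there are $O((n+t^2)\log^2n)$ paths $\gamma(s,p_j)$ whose union $U$ satisfies $d_U(s,p_j)\le d(s,p_j)+O(u\log n)$ for all $s\in S$ and all $j$.
\end{lemma}

\begin{proof}
Halve $\{0,\dots,n\}$ recursively into intervals. On each of the $O(\log n)$ levels, a source lies in at most one fan of any given source. So at most $t^2$ pairs $(s,J)$ per level have $s$ hidden for $J$.

Let $S_J$ be the set of sources that are not hidden for $J$ but are hidden for its parent; for the root, take all sources that are not hidden. Then $\sum_J|S_J|=O(t^2\log n)$. Nothing is hidden for a singleton, so for every $s$ and $j$ there is an interval $J\ni j$ with $s\in S_J$.

By Lemma~\ref{lem:fan}, we can extend the pendant edges of the sources in $S_J$ by disjoint curves to the part of the circle outside $A_J$, without crossing $U_J$. So Lemma~\ref{lem:boundary} applies to the graph $U_J$, the sources $S_J$, and the portals in $J$. Its source--portal distances are those of $\Gamma$. Altogether we take $\sum_J\bigl(|S_J|+O(|J|\log n)\bigr)=O((n+t^2)\log^2n)$ paths.
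\end{proof}

\section{A small planar emulator}\label{sec:upper}

\subsection{One round of sparsification}

We call edge lengths \emph{generic} if distinct edge sets have distinct total lengths.

\begin{lemma}\label{lem:round}
Let $G$ be a connected simple plane graph with $k$ terminals and $N$ branch vertices. Suppose that its edge lengths are generic, are at least $1$, and sum to at most $\Phi$. Let $n\ge2$ be an integer and $\lambda=\log_2(4\Phi n)$. Then $G$ has a $(1+O(\lambda^2/n))$-preserver with at most
\[
\Bigl(1-\frac1{4\lambda}\Bigr)N+O(kn^{3/2}\lambda^{17})
\]
branch vertices.
\end{lemma}

The proof occupies this subsection. Put $\tau=\lceil\sqrt n\rceil$. We may assume that $k>24\tau$, since otherwise the exact preserver has $O(k^4)=O(kn^{3/2})$ branch vertices. Note that $|V(G)|\le\Phi+1$.

\paragraph{Sites and the core.}
The balls centered at vertices cut out at most $k|V(G)|$ subsets of $T$. The greedy hitting set algorithm therefore finds a set $Z\subseteq T$ of $O(\lambda k/\tau)$ \emph{sites} such that
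\begin{equation}\label{eq:hit}
\text{every such ball with at least $\tau$ terminals contains a site.}
\end{equation}
If $N\le|Z|$, we return $G$. Otherwise, choose a power of two $\Delta$ such that at least $(N-|Z|)/\lambda$ branch vertices $v$ satisfy $\Delta\le d(v,Z)<2\Delta$.

Give each site $c$ an independent exponential shift $\delta_c$ with mean $6\Delta$. Assign every vertex $v$ to the site $c(v)$ that minimizes $d(v,c)-\delta_c$, and let $V_c$ be the set of vertices assigned to $c$. By Lemma~\ref{lem:mpx}, a given $v$ satisfies $B(v,3\Delta)\subseteq V_{c(v)}$ with probability at least $1/e$. With probability at least $1-e^{-3}$, all shifts are at most $6\Delta(\ln|Z|+3)$. Since $e^{-1}-e^{-3}>1/4$, we can fix shifts that obey this bound and cause no ties, together with a set $X$ of at least $(N-|Z|)/(4\lambda)$ branch vertices, such that
\begin{equation}\label{eq:core}
\Delta\le d(v,Z)<2\Delta\quad\text{and}\quad B(v,3\Delta)\subseteq V_{c(v)}\qquad\text{for all }v\in X.
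\end{equation}
We call $X$ the \emph{core}. Our aim is to remove almost all branching from it.

The path $\gamma(v,c(v))$ is the \emph{ray} of $v$, and its length $h(v)$ is the \emph{height} of $v$. The ray stays in $V_{c(v)}$, so the rays form a spanning tree of each nonempty $V_c$. Put $D=6\Delta\lceil\ln|Z|+4\rceil=O(\lambda\Delta)$. Every vertex $x$ has $h(x)\le d(x,Z)+D-6\Delta$, and hence
\begin{equation}\label{eq:height}
h(x)<d(x,X)+D-4\Delta.
\end{equation}

\paragraph{The skeleton.}
Add fewer than $|Z|$ edges of $G$, called \emph{links}, to the union of the rays to obtain a spanning tree $\Theta$. Root it at an arbitrary vertex $o$. Triangulate $G$ with dummy edges, which serve only to delimit regions and are never used by paths. The duals of the edges outside $\Theta$ form a tree of maximum degree three on the triangles.

Each terminal gives weight $1$ to one incident triangle, and each link gives weight $\tau$ to both incident triangles. The total weight is $O(\lambda k)$, and no triangle weighs more than $6\tau$. A subtree of weight $w>24\tau$ therefore has an edge whose removal leaves two parts of weight at least $w/4$: take the edge from a centroid to its heaviest branch. Split the dual tree recursively in this way, until all parts weigh at most $24\tau$. This takes $L=O(\lambda)$ levels and produces $O(\lambda k/\tau)$ parts. The primal edges of the removed dual edges are the \emph{cut edges}.

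Let $K_\ell$ consist of the cut edges of the first $\ell$ levels and the paths of $\Theta$ from their endpoints to $o$, with $K_0=\{o\}$. It is connected, and its faces correspond to the parts after $\ell$ levels. We call $K_L$ the \emph{skeleton} and its faces \emph{cells}. A cell has $O(\tau)$ terminals in its interior.

A \emph{corner} of a face is an occurrence of a vertex on its boundary walk.

\begin{lemma}\label{lem:sides}
The corners of a face of $K_\ell$ can be partitioned into intervals of the boundary walk, called \emph{sides}, each of which is a subpath of a ray. Each $V_c$ contains $O(\lambda)$ sides of the face. A cell has $O(\lambda)$ sides in total.
\end{lemma}

\begin{proof}
The boundary walk contains at most $\ell$ cut edges. It turns back only at vertices of degree one in $K_\ell$, and $o$ is the only possible such vertex. So the rest of the walk consists of at most $\ell+1$ paths of $\Theta$. Such a path meets each $V_c$ in at most one subpath, which splits into at most two subpaths of rays. For a cell, the weight bound allows at most $24$ occurrences of links on the boundary walk, so there are at most $2(L+25)$ sides.
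\end{proof}

Split each side into \emph{blocks} according to height. Below $D$ we use the intervals $[j\Delta/4,(j+1)\Delta/4)$, and call the resulting blocks \emph{low}. From $D$ on we use the intervals $[2^jD,2^{j+1}D)$. A side has $O(\lambda)$ blocks. The \emph{width} $w(\sigma)$ of a block $\sigma$ is the length of its interval. Thus
\begin{equation}\label{eq:width}
|\sigma|\le w(\sigma)\le\max\{\Delta/4,h(x)\}\qquad\text{for all }x\in\sigma.
\end{equation}

For a face $R$ of some $K_\ell$, let $G_R$ be the graph obtained by cutting $R$ out. It consists of the vertices and edges of $G$ inside $R$, and of a separate copy of each occurrence of a vertex or edge of $G$ on the boundary walk. It is drawn in a disk, and the blocks are disjoint intervals of the circle. Paths of $G_R$ project to walks of $G$ of the same length.

\paragraph{Construction.}
Place $n+1$ equally spaced portals on each block, subdividing its edges if necessary. For two blocks $\sigma,\sigma'$ of $R$, apply Lemma~\ref{lem:boundary} in $G_R$, with the portals of $\sigma$ as sources and those of $\sigma'$ as portals. We call the resulting $O(n\lambda)$ paths the \emph{bundle} of $(\sigma,\sigma')$. Together with the two blocks, it connects any $x\in\sigma$ and $y\in\sigma'$ by a path of length at most
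\begin{equation}\label{eq:bundle}
d_{G_R}(x,y)+O(\lambda/n)\bigl(w(\sigma)+w(\sigma')\bigr).
\end{equation}
Throughout, we ignore pairs that lie in different components of $G_R$. We store the following paths.
\begin{enumerate}
\item[(S1)] For each cell, the bundles of all pairs of its blocks.
\item[(S2)] For each cell $C$, a shortest path in $G_C$ between any two interior terminals. In addition, for each block $\sigma$ of $C$, the paths that Lemma~\ref{lem:interior} gives for the interior terminals and the portals of $\sigma$. There are $O(n\lambda^2)$ of them per block, because $\tau^2=O(n)$. Their additive error is $O(\lambda/n)\,w(\sigma)$.
\item[(S3)] For each face $R$ of each $K_\ell$, the bundles of all pairs $(\sigma,\sigma')$ of low blocks with $d_{G_R}(\sigma,\sigma')\le\Delta$ and $d_G(\sigma,X)\le\Delta$.
\item[(S4)] All shortest paths of $G$ between terminals that meet $X$ and are shorter than $\Delta/4$.
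\end{enumerate}
Let $G^*$ be the union of the stored paths and the skeleton, without dummy edges. The preserver $G'$ consists of $G^*$ and all edges of $G$ that have no endpoint in $X$.

\paragraph{Stretch analysis.}
The skeleton vertices on a path cut it into skeleton edges and \emph{arcs}, each arc lying in one cell. An arc with both ends on the skeleton is a \emph{chord}. More generally, an \emph{$\ell$-chord} is a path that has both ends on $K_\ell$ and otherwise lies in an open face of $K_\ell$.

\begin{lemma}\label{lem:skip}
Let $\pi$ be a shortest path of $G$ of length at most $\Delta$ that meets $X$ and has both ends on the skeleton. Then $G^*$ connects its ends by a path of length at most $|\pi|+O(\lambda^2\Delta/n)$.
\end{lemma}

\begin{proof}
By \eqref{eq:core}, $\pi$ lies in a single set $V_c$. Let $\ell_0$ be the first level at which $K_\ell$ meets $\pi$. For $\ell\ge\ell_0$, let $x_\ell$ and $y_\ell$ be the first and last vertices of $\pi$ on $K_\ell$. These vertices cut $\pi$ into $O(\lambda)$ portions: $\pi[x_{\ell_0},y_{\ell_0}]$ at level $\ell_0$, and $\pi[x_\ell,x_{\ell-1}]$ and $\pi[y_{\ell-1},y_\ell]$ at each level $\ell>\ell_0$.

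A nontrivial portion at level $\ell$ lies in one open face of $K_{\ell-1}$, except possibly for one end. Inside this face, $K_\ell$ consists of at most one cut edge and two paths of $\Theta$. Within $V_c$, these two paths consist of at most four subpaths of rays. Each of them is a shortest path of $G$, and so meets $\pi$ in at most one subpath. Hence the portion splits into $O(1)$ paths in $K_\ell$ and $O(1)$ $\ell$-chords.

The ends of such an $\ell$-chord are within distance $\Delta$ of $X$, so they lie in low blocks by \eqref{eq:height}. If the two blocks coincide, we follow the block at no extra cost. Otherwise their bundle is stored in (S3), and \eqref{eq:bundle} replaces the $\ell$-chord with error $O(\lambda\Delta/n)$.
\end{proof}

\begin{lemma}\label{lem:stretch}
$G'$ is a $(1+O(\lambda^2/n))$-preserver.
\end{lemma}

\begin{proof}
Let $\gamma$ be a shortest path between two terminals. If it avoids $X$ or is stored in (S4), it belongs to $G'$. If it avoids the skeleton, (S2) provides a path that is no longer. So assume that $\gamma$ meets both $X$ and the skeleton, and that $|\gamma|\ge\Delta/4$.

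Only the arcs that meet $X$ need to be replaced. If $\alpha$ is such an arc, then by \eqref{eq:height} and \eqref{eq:width}, each end of $\alpha$ on the skeleton lies in a block of width at most $D+|\alpha|$.

At most two arcs are not chords, and they end at terminals. Using (S2), we replace them with error $O(\lambda/n)(D+|\gamma|)=O(\lambda^2/n)|\gamma|$. We replace each chord $\alpha$ that meets $X$ and is longer than $\Delta$ using (S1), or along a block if both ends lie in the same one. The error is $O(\lambda/n)(D+|\alpha|)=O(\lambda^2/n)|\alpha|$, which sums to $O(\lambda^2/n)|\gamma|$.

The remaining chords that meet $X$ have length at most $\Delta$. Take the first one, starting at $x$, say. Let $y$ be the last skeleton vertex of $\gamma$ that is at most $\Delta$ beyond $x$. Replace $\gamma[x,y]$ using Lemma~\ref{lem:skip}, and continue from $y$. The next replaced subpath ends more than $\Delta$ beyond $x$, so there are at most $2|\gamma|/\Delta+2=O(|\gamma|/\Delta)$ replacements. Their total error is again $O(\lambda^2/n)|\gamma|$.
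\end{proof}

\paragraph{Number of branch vertices.}
We count cell by cell.

\begin{lemma}\label{lem:count}
$G^*$ has $O(kn^{3/2}\lambda^{17})$ branch vertices.
\end{lemma}

\begin{proof}
Fix a cell $C$. We first bound the number of stored paths that have an arc in $C$.

The cell has $O(\lambda^2)$ blocks, so (S1) and (S2) contribute $O(n\lambda^5)$ paths.

A path of (S3) has length at most $3\Delta/2$ and starts within distance $5\Delta/4$ of $X$. By \eqref{eq:core}, it lies in a single set $V_c$. If it has an arc in $C$, then its face $R$ contains $C$, and $C$ has a side in $V_c$. This leaves $O(\lambda)$ choices for each of $R$ and $c$. By Lemma~\ref{lem:sides}, $R$ has $O(\lambda^4)$ pairs of blocks in $V_c$. So (S3) contributes $O(n\lambda^7)$ paths.

In (S4), $O(\tau^2)$ paths have both terminals inside $C$. Any other path with an arc in $C$ meets a block $\sigma$ of $C$, which is low by \eqref{eq:height}. Fix one path of (S4) that meets $\sigma$, and a vertex $v\in X$ on it. The terminals of all paths of (S4) that meet $\sigma$ lie in $B(v,3\Delta/4)$. This ball contains no site, so it has fewer than $\tau$ terminals by \eqref{eq:hit}. Thus (S4) contributes $O(n\lambda^2)$ paths.

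Each of these $O(n\lambda^7)$ paths is a shortest path in $G_R$ for some face $R\supseteq C$; for (S4), take the face of $K_0$. The natural map from $G_C$ to $G_R$ preserves the lengths of paths. Consequently, every arc in $C$ is a shortest path in $G_C$. Also, a stored path cannot have two arcs in $C$ that start on the same side of $C$. Indeed, the side is the unique shortest path of $G$ between the two starting points, so following it would shorten the stored path in $G_R$. Hence $C$ contains $m_C=O(n\lambda^8)$ arcs.

If two of these arcs share two vertices inside $C$, then their subpaths between these vertices have the same length, and they coincide because lengths are generic. So $G^*$ has $O(m_C^2)$ branch vertices inside $C$. A branch vertex on the skeleton is an end of an arc or a branch vertex of the skeleton itself. The number of the latter is linear in the number of cut edges. Summing over the $O(\lambda k/\tau)$ cells gives $O(\lambda k/\tau)\cdot O(n^2\lambda^{16})$.
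\end{proof}

A vertex of $X$ branches in $G'$ only if it branches in $G^*$, and $G'$ is a subgraph of $G$. So $G'$ has at most $N-|X|+O(kn^{3/2}\lambda^{17})$ branch vertices. This proves Lemma~\ref{lem:round}.

\subsection{Iterating the construction}

The \emph{spread} of a graph is its total edge length divided by its minimum edge length. We first iterate Lemma~\ref{lem:round}, and then remove the dependence on the spread.

\begin{lemma}\label{lem:spread}
Let $0<\eps<1$. A connected planar graph with $k$ terminals and spread at most $\Phi$ has a $(1+\eps)$-preserver of cycle rank $O(k\eps^{-3/2}\log^{O(1)}(2\Phi/\eps))$.
\end{lemma}

\begin{proof}
Make the graph simple. After scaling and an arbitrarily small perturbation, Lemma~\ref{lem:round} applies with $2\Phi$ in place of $\Phi$. Let $n=\lceil C\eps^{-1}\log_2^4(2\Phi/\eps)\rceil$ for a large constant $C$. Apply the lemma $\lceil4\lambda^2\rceil$ times, each time keeping the component that contains the terminals. The total stretch is $1+O(\lambda^4/n)\le1+\eps/2$, which leaves room for the perturbation. The number of branch vertices drops to $e^{-\lambda}(\Phi+1)+O(kn^{3/2}\lambda^{18})$. The remarks in Section~\ref{sec:pre} turn this into a bound on the cycle rank.
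\end{proof}

\begin{lemma}\label{lem:nospread}
There is a constant $c\ge1$ such that for $0<\eta<1$, every planar graph with $m$ edges and $k$ terminals has a $(1+\eta)$-preserver of cycle rank at most $m/100+O(k\eta^{-3/2}\log^c(2m/\eta))$.
\end{lemma}

\begin{proof}
Let $M=(2m/\eta)^2$ and $q=200$. The \emph{class} $E_i$ consists of the edges with length in $[M^i,M^{i+1})$. Choose a residue class $I$ modulo $q$ such that $E^*=\bigcup_{i\in I}E_i$ has at most $m/q$ edges.

For $i\in I$, form $G_i$ by contracting the classes below $i$ and deleting the classes above $i+q$. Its spread is at most $mM^{q+1}$. Its terminals are the vertices that contain a terminal. Apply Lemma~\ref{lem:spread}, with $\eta/2$, to each component of $G_i$ that has $k'\ge2$ terminals, and let $H_i$ be the union of the preservers.

For fixed $i$, the sum of the numbers $k'-1$ is the amount by which the number of components containing terminals drops when the classes $i,\dots,i+q$ are added to the lower ones. Every class belongs to at most two such ranges. So the sum of $k'$ over all $i$ and all components is at most $4k$, and $\sum_i\beta(H_i)=O(k\eta^{-3/2}\log^c(2m/\eta))$.

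We build $H$ by going through $i\in I$ in increasing order. Add $E_i$, and then the edges of $H_i$ in the classes $i+1,\dots,i+q-1$. Finally, add further edges of these classes as long as they join different components. By induction, for each $i\in I$, the classes below $i$ form the same components in $H$ as in $G$. Hence step $i$ increases the cycle rank by at most $\beta(H_i)+|E_i|$, which gives the claimed bound. Note that $H$ contains all edges of every $H_i$.

Consider two terminals at finite distance $\delta$, and choose $i\in I$ with $M^{i+1/2}\le\delta<M^{i+q+1/2}$. Their shortest path uses no class above $i+q$, so $H_i$ has a corresponding path of length at most $(1+\eta/2)\delta$. Expanding its contracted vertices within $H$ adds at most $mM^i\le\eta\delta/2$ to its length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Reduce the graph. Suppose that it has $N=xk$ vertices, where $x$ exceeds $x_0=C'\eps^{-3/2}\log_2^{2c}(2/\eps)$. Put $\eta(x)=Cx^{-2/3}\log_2^cx$. Here $C$ is a large constant, and $C'$ is large in terms of $C$.

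Apply Theorem~\ref{thm:rdiv} with $r=x^2$. In each piece, regard both the original terminals and the shared vertices as terminals. There are $k+O(N/x)=O(k)$ of them in total, counted with multiplicity. Replace every piece by its $(1+\eta(x))$-preserver from Lemma~\ref{lem:nospread}. A shortest path splits at shared vertices into subpaths within pieces, so the union is a $(1+\eta(x))$-preserver.

Gluing the pieces adds $O(k)$ to the sum of their cycle ranks. The union therefore has cycle rank at most
\[
\frac{3N}{100}+O\bigl(k\,\eta(x)^{-3/2}\log^cx\bigr)\le\frac{3N}{100}+O(N/C^{3/2}).
\]
For large $C$, its reduction has at most $N/2$ vertices.

Repeat until $x\le x_0$. As $x$ at least halves in each step, the values $\eta(x)$ grow geometrically and sum to $O(\eta(x_0))$. For large $C'$, this sum is at most $\eps/2$. So the total stretch is at most $1+\eps$, and at most $x_0k$ vertices remain. We have only taken subgraphs and suppressed vertices of degree two.
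\end{proof}

\section{A lower bound for planar emulators}\label{sec:lower}

Fix an integer $K\ge2$. We construct an instance with $O(K)$ terminals whose planar $(1+\eps)$-emulators have at least $K^4/4$ vertices when $\eps\le1/(30K^2)$. Theorem~\ref{thm:lower} follows by taking copies.

\subsection{An arrangement with few markers}

Let $L=\lceil\log_2K\rceil$ and $b_t=(t+4)(t+5)$ for $t\ge0$. For an integer $s\in[0,K)$, put
\[
s_0=s,\qquad s_{t+1}=\lfloor s_t/b_t\rfloor,\qquad e_t=s_t-b_ts_{t+1}.
\]
Note that $s_L=0$. Call $s$ \emph{good} if $e_t\le b_t-3$ for all $t$. At most $2K/b_t$ integers violate the condition for a given $t$, and $\sum_t2/b_t=1/2$. So at least $K/2$ integers are good.

A \emph{line} is a pair $z=(y,s)$ of integers in $[0,K)$ with $s$ good. There are between $K^2/2$ and $K^2$ lines. Put $y_t=\lfloor y/2^t\rfloor$, and define the \emph{keys}
\[
\kappa_t^\pm(z)=(y_t\pm2s_{t+1},\,e_t),\qquad 0\le t<L,
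\]
which we compare lexicographically. Let $\prec$ be the lexicographic order of the lines by the sequence $(y_{L-1},e_{L-1},\dots,y_0,e_0)$.

\begin{lemma}\label{lem:keys}
Let $z=(y,s)$ and $z'=(y',s')$ be distinct lines with $s\le s'$.
\begin{enumerate}
\item[(i)] There is an index $t$ at which both keys order $z$ and $z'$ strictly, as $\prec$ does, and above which their keys agree.
\item[(ii)] If $\kappa_t^+(z')>\kappa_t^+(z)$, then the same holds at all smaller indices, and $y'+s'>y+s$.
\item[(iii)] If $\kappa_t^-(z')<\kappa_t^-(z)$, then the same holds at all smaller indices, and $y'-s'<y-s$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take the largest $t<L$ with $(y_t,s_t)\ne(y'_t,s'_t)$. Then $s_{t+1}=s'_{t+1}$, so both keys compare like $(y_t,e_t)$.

Put $\eta_t=y'_t-y_t$ and $\delta_t=s'_t-s_t\ge0$. Then $|\eta_{t-1}-2\eta_t|\le1$. If $\delta_{t+1}=0$, then $\delta_t=e'_t-e_t$. If $\delta_{t+1}\ge1$, then goodness gives
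\[
\delta_t\ge b_t\delta_{t+1}-(b_t-3)\ge2\delta_{t+1}+1.
\]

In (ii) we have $\eta_t+2\delta_{t+1}\ge0$, with $e'_t>e_t$ in case of equality. In both cases for $\delta_{t+1}$, it follows that $\eta_t+\delta_t\ge1$. For $t=0$ this is the final claim. For $t>0$ it gives $\eta_{t-1}+2\delta_t\ge1$, which is the hypothesis at index $t-1$.

In (iii) we have $\eta_t-2\delta_{t+1}\le0$, with $e'_t<e_t$ in case of equality. Equality is thus impossible if $\delta_{t+1}=0$. In both cases $\eta_t-\delta_t\le-1$. Again this is the final claim for $t=0$, and it gives $\eta_{t-1}-2\delta_t\le-1$ for $t>0$.
\end{proof}

\paragraph{Walls and markers.}
We work in the square $[-L-2,L+2]^2$, with coordinates $(\xi,\zeta)$. Each line $z$ gives two \emph{red walls}, $(z,0)$ and $(z,1)$. They are polygonal curves from the left side to the right side within the strip $|\zeta|<1$. For $|\xi|\le1$ they are horizontal, ordered from bottom to top by $\prec$, with $(z,0)$ directly below $(z,1)$.

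On the columns $\xi=2,\dots,L+1$ we re-sort the walls by $\kappa^+_{L-1},\dots,\kappa^+_0$ in turn. On $\xi=L+2$ we sort the walls $(z,j)$ by the \emph{end key} $2(y+s)+j$. Ties keep their previous order. Between columns the walls are straight, and no three are concurrent. The left half is built in the same way, from the center outwards, using the keys $\kappa_t^-$ and the end key $2(y-s)+j$.

On each column with $2\le|\xi|\le L+1$, we put a \emph{marker} between any two consecutive groups of walls with equal keys.

\begin{lemma}\label{lem:walls}
Two red walls cross at most once, and they are disjoint if they have the same left end key. If $z\prec z'$, then each half contains a marker that is above both walls of $z$ and below both walls of $z'$. There are $O(K)$ markers.
\end{lemma}

\begin{proof}
The two walls of a line never switch. Consider walls of distinct lines $z,z'$ with $s\le s'$. If $z\prec z'$, then by Lemma~\ref{lem:keys} they never switch on the right, and they switch at most once on the left. If $z'\prec z$, the roles of the halves are exchanged. If their left end keys agree, then (iii) excludes $\kappa_t^-(z')<\kappa_t^-(z)$ for every $t$. So $z\prec z'$, and they never switch.

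The separating markers exist by (i). Finally, $\kappa_t^\pm$ takes at most $3Kb_t/2^t$ values, and $\sum_tb_t/2^t$ converges.
\end{proof}

Place points $a_h$ on the left side, for $h$ in an interval of $O(K)$ integers, so that the walls with left end key $h$ end above $a_h$ and below $a_{h+1}$. Place points $a'_h$ on the right side in the same way. The \emph{corridor} of the line $(y,s)$ is the pair $\{a_{2(y-s)+1},\,a'_{2(y+s)+1}\}$. Its two points lie between the two walls of the line.

Reflect everything in the diagonal $\xi=\zeta$ to obtain \emph{blue} walls, markers, points, and corridors. Every red wall crosses every blue wall exactly once. The \emph{boundary points} are the points placed on the four sides, together with the northwest and southeast corners of the square.

\paragraph{The graph.}
Let $\Lambda=4K^2+1$, which exceeds the number of walls. Start with the dual graph of the arrangement of all walls, with unit lengths. Each marker is represented by the vertex of its region. For each boundary point, add a new vertex outside the square, joined to its region by an edge of length $\Lambda$. Join the new vertices in a cycle, in their order around the square. Add one more edge, the \emph{diagonal}, between the two corners, drawn outside the cycle. The cycle and the diagonal form the \emph{frame}, and all their edges have length $\Lambda$. The resulting graph $G$ is planar. Its terminals are the $O(K)$ markers and boundary points.

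Let $\sep(x,y)$ be the number of walls that separate $x$ from $y$. This is the distance in the dual graph. Indeed, take a curve from $x$ to $y$ with the fewest crossings. If it crosses some wall twice, take a minimal subcurve between two crossings with the same wall, and reroute it alongside that wall. Both the old and the new piece cross every other wall at most once, so they cross the same walls. This saves two crossings, a contradiction.

Hence $d(p,t)=\Lambda+\sep(p,t)$ for a marker $p$ and a boundary point $t$. For distinct boundary points, $d(t,t')=\Lambda$ if they are adjacent in the frame, and $d(t,t')\ge2\Lambda$ otherwise. If they are at least three frame edges apart, then $d(t,t')=2\Lambda+\sep(t,t')$. This applies to any two points on opposite sides, other than the corners. The frame has no triangles.

\subsection{The structure of an emulator}

Let $H$ be a planar $(1+\eps)$-emulator of $G$, drawn on the sphere, where $\eps\le1/(30K^2)\le1/(6\Lambda)$. From now on, $\gamma(x,y)$ is the shortest path in $H$, while $d$ still denotes distance in $G$. We \emph{track} the following pairs and their paths in $H$: the frame edges, the corridors, and all pairs of a marker and a boundary point. Every tracked pair has distance less than $3\Lambda$.

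\begin{lemma}\label{lem:disjoint}
The following tracked paths are disjoint.
\begin{enumerate}
\item[(i)] The path of a frame edge, and any tracked path that has no end in common with it.
\item[(ii)] The paths of two red corridors, if one has both ends strictly below the corresponding ends of the other.
\item[(iii)] The path of a red corridor with left end $a_h$, and $\gamma(p,a_{h+1})$ for a marker $p$ above both walls of its line. The same holds for $\gamma(p,a_{h-1})$ if $p$ is below both walls.
\end{enumerate}
The mirror images of (ii) and (iii) hold for blue corridors.
\end{lemma}

\begin{proof}
Suppose that two tracked paths $\gamma(x,y)$ and $\gamma(u,v)$ meet. Exchanging tails gives
\[
d(x,u)+d(y,v)\le(1+\eps)\bigl(d(x,y)+d(u,v)\bigr)<d(x,y)+d(u,v)+1.
\]
Distances in $G$ are integers. So it suffices to name the ends in such a way that $d(x,u)+d(y,v)>d(x,y)+d(u,v)$.

(i) Let $xy$ be the frame edge. A boundary point $u$ is not adjacent to both $x$ and $y$, so we may assume that $d(x,u)\ge2\Lambda$. Then the left side is at least $3\Lambda$, which suffices unless $uv$ is a corridor. For a corridor, the right side is less than $4\Lambda$. If one matching contains an adjacent pair, say $x$ and $u$, then $y$ is not adjacent to $u$, and $x$ is not adjacent to $v$. So some matching has no adjacent pair, and its value is at least $4\Lambda$.

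(ii) Compare the two corridors with the two pairs obtained by exchanging their right ends. No wall separates one exchanged pair from the other, since these pairs alternate on the boundary. So each wall contributes at least as much to the exchanged pairs as to the corridors. The upper wall of the lower corridor contributes two more.

(iii) Let $a'$ be the right end of the corridor. Exactly the walls with left end key $h$ separate $a_h$ from $a_{h+1}$. Therefore
\[
d(p,a_h)+d(a_{h+1},a')-d(p,a_{h+1})-d(a_h,a')=2(n_p-n_{a'}),
\]
where $n_x$ is the number of these walls below $x$. These walls are pairwise disjoint by Lemma~\ref{lem:walls}. One of them, the upper wall of the corridor, is below $p$ and above $a'$. Thus $n_p>n_{a'}$. The other case is symmetric.
\end{proof}

Let $t$ be a boundary point with neighbors $t^-$ and $t^+$ on the cycle. Its \emph{stem} is $\gamma(t,t^-)\cap\gamma(t,t^+)$. The pair $\{t^-,t^+\}$ is not tracked, so by (i) every tracked path that does not end at $t$ avoids this stem. In particular, the stems are disjoint. Contract each stem to its boundary point.

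Tracked paths remain paths, disjoint ones remain disjoint, and their intersections remain connected. By (i), the paths of the cycle edges now form a simple cycle $C$ through the boundary points, in their original order. Any other tracked path meets $C$ only in a subpath at each of its boundary ends. Hence it lies in one of the two closed disks bounded by $C$. Also by (i), no marker lies on $C$.

\begin{lemma}\label{lem:disk}
One closed disk $\mathbb D$ bounded by $C$ contains all corridor paths and all tracked paths that end at markers.
\end{lemma}

\begin{proof}
Let $\mathbb D$ be the disk opposite to the one that contains the path of the diagonal. By (i), every corridor path avoids the path of the diagonal, and their ends alternate on $C$. So the corridor paths lie in $\mathbb D$. A marker $p$ is joined to a left point and a right point by two tracked paths. Both lie in the disk that contains $p$, and both avoid the path of the diagonal. For the same reason, this disk is $\mathbb D$.
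\end{proof}

\begin{lemma}\label{lem:triple}
No vertex lies on two corridor paths of one color and a corridor path of the other color.
\end{lemma}

\begin{proof}
By symmetry, suppose that the red paths $Q,Q'$ of lines $z\prec z'$ and a blue path $Q''$ have a common vertex. By Lemma~\ref{lem:disjoint}(ii), on the left side or on the right side, the end of $Q'$ is not strictly above the end of $Q$. Assume that this happens on the left; the other case is analogous. Lemma~\ref{lem:walls} gives a marker $p$ that is above the walls of $z$, below the walls of $z'$, and to the left of all blue walls.

The ends of each of the three paths split $C$ into two open arcs. By Lemma~\ref{lem:disjoint}(iii), there are three paths in $\mathbb D$ that start at $p$:
\begin{itemize}
\item one avoids $Q$ and ends on the upper arc of $Q$;
\item one avoids $Q'$ and ends on the lower arc of $Q'$;
\item one avoids $Q''$ and ends on the left arc of $Q''$.
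\end{itemize}

The paths $Q,Q',Q''$ share a vertex and have connected pairwise intersections, so their union is a tree. This tree misses $p$ and the two corners, and it does not separate the sphere. Hence some curve in $\mathbb D$ leads from $p$ to a point $q\in C$ and avoids the tree.

A curve in $\mathbb D$ that avoids $Q$ cannot join the two arcs of $Q$, and the same is true for $Q'$ and $Q''$. So $q$ lies on all three arcs listed above. However, the upper arc of $Q$ and the lower arc of $Q'$ can overlap only between the right ends of $Q$ and $Q'$. That part of $C$ belongs to the right arc of $Q''$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Every red corridor path meets every blue one, since both lie in $\mathbb D$ and their ends alternate. Choose a common vertex for each pair. By Lemma~\ref{lem:triple}, the chosen vertices are distinct. So the corridor paths contain at least $K^4/4$ vertices of $H$.

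Given $\eps$, let $K=\lfloor(30\eps)^{-1/2}\rfloor$. If $K<2$, the trivial bound $k$ suffices. Otherwise, take $\Omega(k/K)$ copies of $G$, connect them in a chain by edges of length $20\Lambda$, and add pendant terminals until there are exactly $k$. An emulator of this graph is an emulator of each copy. Tracked paths have length less than $4\Lambda$, so those of different copies are disjoint. The emulator therefore has $\Omega(kK^3)=\Omega(k/\eps^{3/2})$ vertices.
\end{proof}

\section{Conclusion and Future Directions}

For $k\ge C/\sqrt\eps$, we have shown that
\[
\Omega(k/\eps^{3/2})\le e(k,\eps)\le O\bigl(k\,\eps^{-3/2}\log^{O(1)}(2/\eps)\bigr),
\]
and the same bounds hold for minors. Thus the freedom to choose a new embedding and new edge lengths saves at most a polylogarithmic factor in the worst case, compared with taking a subgraph.

We have not optimized the polylogarithmic factor, and we do not know whether it can be removed, as it can for Euclidean point sets~\cite{BKMTWW26}. We also have not addressed the running time. It would be useful to achieve the size in Theorem~\ref{thm:upper} in near-linear time. Finally, the bundles of Section~\ref{sec:bundles} depend on planarity, so our methods leave the optimal exponent for other minor-closed families open.

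\end{document}
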